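\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}

\newtheorem{definition}{Definition}
\newtheorem{bigDefinition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{bigTheorem}{Theorem}
\renewcommand{\thebigTheorem}{\Alph{bigTheorem}}
\renewcommand{\thebigDefinition}{\Alph{bigDefinition}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Hom}{\operatorname{Hom}}
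\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Fermion Condensation and Strange Duality for Higher Rank Prym Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strange duality for Hermitian (anti-invariant) vector bundles on a double cover of smooth complex curves, in every rank and at every level. For \'etale covers this is the anti-invariant level-rank duality proposed by Baier, Bolognesi, Martens and Pauly, previously known at level one. For ramified covers it extends a level one theorem of Zelaci. The main tool is fermion condensation. We condense the fermion of $\mathfrak{so}_{2rk}$ at level one, and show that the resulting free fermion correlators span all twisted conformal blocks of $\mathfrak{sl}_r$ at level $k$ with insertions at unramified points.
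\end{abstract}

\maketitle

\section{Introduction}

This paper proves that the theta functions of rank $r$ and level $k$ attached to a double cover of curves are dual to those of rank $k$ and level $r$. The moduli spaces involved parametrize vector bundles with a Hermitian form. In rank one they are Prym varieties.

For ordinary vector bundles, the first duality of this kind was found at level one by Beauville, Narasimhan and Ramanan \cite{BNR}. Nakanishi and Tsuchiya \cite{NT} treated conformal blocks in genus zero using free fermions. The general case, conjectured by Beauville and by Donagi and Tu \cite{DT}, was proven by Belkale \cite{Bel1} for generic curves and by Marian and Oprea \cite{MO} for all curves. Belkale \cite{Bel2} also showed that the duality map is projectively flat. There is a parabolic version due to Oudompheng \cite{Oud}, and a symplectic version due to Abe and Belkale \cite{Abe,Bel3}.

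All of these results concern constant group schemes. The study of strange duality for the unitary group schemes of a double cover was begun by Zelaci, who proved level one dualities for \'etale covers \cite{Z2} and for alternating bundles on ramified covers \cite{Z3}. Baier, Bolognesi, Martens and Pauly \cite{BBMP} then formulated the duality at all levels for \'etale covers. They proved it at level one, and showed that at every level the duality map respects their Prym-Hitchin connections. An application appears in \cite{BBMP2}. To our knowledge the duality has remained open beyond level one. We prove it at all levels, both for \'etale and for ramified covers.

Let $\pi:Y\to X$ be a double cover of smooth connected complex projective curves, with involution $\sigma$. Let $g$ be the genus of $X$, and let $2n\ge 0$ be the number of branch points.

\begin{bigDefinition}
Let $N$ be a $\sigma$-linearized line bundle on $Y$. An $N$-valued \textbf{Hermitian bundle} is a vector bundle $E$ on $Y$ with a perfect pairing $h:E\otimes\sigma^*E\to N$ such that $h(e',e)=\sigma h(e,e')$. Let $\cU_r(N)$ be the stack of these bundles of rank $r$. For $E_0\in\cU_r(N)$, let $\SU(E_0)$ be the stack of torsors under the special unitary group scheme $SU(E_0)$ on $X$.
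\end{bigDefinition}

Thus $\SU(E_0)$ parametrizes Hermitian bundles with the same determinant as $E_0$. For $\epsilon=\pm1$, let $N^\epsilon$ denote $N$ with its linearization multiplied by $\epsilon$. The bundles with values in $\cO_Y^{+}$ and $\cO_Y^-$ are Zelaci's $\sigma$-symmetric and $\sigma$-alternating anti-invariant bundles. We always assume that $N$ has one of the following three types, and we put $N'=\omega_Y\otimes N^{*}$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
Type of $N$ & Cover & $\sigma$ on $N$ at fixed points & Ranks & Type of $N'$\\\hline
\'etale & $n=0$ & no fixed points & all & \'etale\\\hline
orthogonal & $n>0$ & $+1$ & all & symplectic\\\hline
symplectic & $n>0$ & $-1$ & even & orthogonal
\end{tabular}
\end{center}

If $E\in\cU_r(N)$ and $F\in\cU_k(N')$, the trace of the Hermitian form is a perfect symmetric $\omega_X$-valued form on $\pi_*(E\otimes F)$. This gives a Pfaffian line bundle $\cP$ on $\cU_r(N)\times\cU_k(N')$, with a section $\pf$ which vanishes exactly where $H^0(Y,E\otimes F)\ne0$. On $\SU(E_0)\times\cU_k(N')$ we have $\cP\cong\cL\boxtimes\cM$ (Lemma~\ref{seesaw}). Here $\cL$ has level $k$ and $\cM$ has level $r$.

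\begin{bigTheorem}\label{main}
Let $r,k\ge1$ be ranks allowed by the table for $N$ and $N'$ respectively, and let $E_0\in\cU_r(N)$. Then $\pf$ induces an isomorphism
\[
SD: H^0(\cU_k(N'),\cM)^*\longrightarrow H^0(\SU(E_0),\cL).
\]
\end{bigTheorem}

For $n=0$ this is the duality proposed in \cite{BBMP}; see Remark~\ref{semistable} for the passage to semistable bundles. There is no genericity assumption on the cover. We deduce Theorem~\ref{main} by applying the following spanning statement twice, once with $r$ and $k$ exchanged.

\begin{bigTheorem}\label{span}
The sections $\pf_F:E\mapsto\pf(E\otimes F)$, for $F\in\cU_k(N')$, span $H^0(\SU(E_0),\cL)$. In particular, $E$ is a base point of $\cL$ if and only if $H^0(Y,E\otimes F)\neq0$ for all $F\in\cU_k(N')$.
\end{bigTheorem}

The condensation viewpoint and the term ``dot'' come from Bergquist's work \cite{Berg} on adjoint conformal embeddings into orthogonal algebras at level one. There the fermion of the level one theory is condensed, in the sense of \cite{ALW}. A copy of the fermion in the square of the vector object then becomes an odd dot on a strand, and this dot supplies the morphisms which were missing. We take a similar view of the conformal embedding of $\mathfrak{sl}(V)\oplus\gl(W)$ in $\mathfrak{so}_{2rk}$, where $\dim V=r$ and $\dim W=k$. After condensation, each bundle $F$ has a single level one block. The fermion contains $V\otimes W$, so the dot now joins a $V$-strand to a $W$-strand. We call the span of the restrictions of these blocks to $\widehat{\mathfrak{sl}}(V)$ the space of \emph{fermionic blocks} (Definition~\ref{fermionic}).

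\begin{bigTheorem}\label{full}
On a smooth double cover, with arbitrary level $k$ weights at unramified points, every twisted conformal block of $\mathfrak{sl}_r$ is fermionic. If the cover is ramified and the twisting is orthogonal, we assume that $k$ is even.
\end{bigTheorem}

We show that this property is stable under deformation, under gluing, and under sliding a dot into a marked point. That reduces it to two calculations in the exterior algebra $\bigwedge(V\otimes W)$, one for a sphere with a dot and one for a sphere with two branch points. We work with the condensation concretely, as a Clifford module, so no theorem of \cite{Berg} is needed.

Several other ideas are borrowed. The combination of degeneration and flatness is Belkale's strategy \cite{Bel1,Bel2}. Primary fields are realized as pieces of a free fermion in \cite{NT,Was}. Our final dimension count is modeled on that of Donagi and Tu \cite{DT}. We use neither the untwisted strange duality nor a Verlinde formula in positive genus.

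\section{Preliminaries}

\subsection{Clifford Modules and Pfaffians}\label{clifford}

Let $X$ be a projective nodal curve, and let $Q$ be a vector bundle on $X$ with a perfect symmetric form valued in the dualizing sheaf. Choose smooth points $x_1,\dots,x_m$ whose complement $X^\circ$ is affine, with local coordinates $t_i$. The sum of residues gives a symmetric form on $\bQ=\bigoplus_i Q\otimes\C((t_i))$. By Serre duality, the subspace $A=H^0(X^\circ,Q)$ satisfies $A=A^\perp$.

The Clifford algebra of $\bQ$ has a unique irreducible module $\cF_{\bQ}$ in which every vector is killed by some lattice. Each Lagrangian lattice $\Lambda$ kills a unique line $\ell_\Lambda\subset\cF_\bQ$.

\begin{lemma}\label{line}
Let $I$ be an isotropic lattice with $A\cap I=0$. Let $\cF_\bQ^I$ be the subspace killed by $I$, which is the spin module of $I^\perp/I$. Then $A\cap I^\perp$ is Lagrangian in $I^\perp/I$, and
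\[
\cF_\bQ^I/(A\cap I^\perp)\cF_\bQ^I\cong\cF_\bQ/A\cF_\bQ .
\]
In particular $\cF_\bQ/A\cF_\bQ$ is a line. In families it is a line bundle, compatible with base change.
\end{lemma}
\begin{proof}
Taking orthogonal complements gives $A+I^\perp=\bQ$ and $(A\cap I^\perp)^\perp=A+I$. The second equality shows that $A\cap I^\perp$ is Lagrangian. By the first, a complement $A'$ of $A\cap I^\perp$ in $A$ is a complement of $I^\perp$ in $\bQ$. Hence $\cF_\bQ=\bigwedge A'\otimes\cF_\bQ^I$, and the isomorphism follows. The coinvariants of a finite dimensional spin module under a Lagrangian form a line. In a family, one sufficiently small $I$ works locally on the base.
\end{proof}

For smooth $X$, take $\Lambda=\bigoplus_iQ\otimes\C[[t_i]]$. The \textbf{Pfaffian line} is
\[
\cP_Q=\Hom(\ell_\Lambda,\cF_\bQ/A\cF_\bQ),
\]
and $\pf\in\cP_Q$ is the projection. By Lemma~\ref{line} these do not depend on the points $x_i$. We use the following standard properties \cite[\S4.2]{BD}, \cite[\S7]{LS}, \cite{Mum}.
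\begin{enumerate}
\item[(P1)] $\cP^{2}=\det R\Gamma(Q)^{-1}$, and $\pf^2$ is the canonical section, which vanishes where $H^0(Q)\ne0$.
\item[(P2)] The parity of $h^0(Q)$ is locally constant in families. It changes if $\Lambda$ is replaced by a Lagrangian lattice meeting $\Lambda$ in codimension one.
\item[(P3)] $\cP$ is multiplicative in orthogonal sums, and the automorphism $-1$ of $Q$ acts on $\cP_Q$ by $(-1)^{h^0(Q)}$.
\end{enumerate}

\subsection{Hermitian Bundles}

Let $\epsilon=-1$ if $N$ is symplectic, and $\epsilon=1$ otherwise. Then $N^\epsilon$ descends to $X$. Since $\Nm:\Pic Y\to\Pic X$ is onto, there is a line bundle $L$ with
\begin{equation}\label{normalize}
N\cong L\otimes\sigma^*L\otimes\cO_Y^\epsilon .
\end{equation}
Replacing $(E,F)$ by $(E\otimes L^{*},F\otimes L)$ therefore lets us assume $N=\cO_Y^\epsilon$ when convenient.

\'Etale locally on $X$, an $\cO_Y^\epsilon$-valued Hermitian bundle is trivial with a constant $\epsilon$-symmetric form. So $\cU_r(N)$ is the stack of torsors under the smooth group scheme $U(E_0)$. Obstructions to deforming such torsors lie in an $H^2$, which vanishes on a curve. Hence $\cU_r(N)$ is smooth. For the same reason, a Hermitian bundle on one fibre of a family of covers extends to an \'etale neighborhood in the base.

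A \textbf{Hecke modification} of $E$ at an unramified point $y$ replaces the lattice of $E$ at $y$ by a sublattice or superlattice of colength one, and the lattice at $\sigma y$ by its dual.

The group scheme $SU(E_0)$ is parahoric. Its fibre at a branch point is an extension of $SO_r$ or $Sp_r$ by a vector group. So the following applies.

\begin{proposition}[{\cite[Theorems 2, 3 and \S2]{Hei}}]\label{heinloth}
The stack $\SU(E_0)$ is smooth and connected, and its Picard group is torsion free. The map to $\SU(E_0)$ from the affine Grassmannian $\Gr$ of $SL_r$ at an unramified point is formally smooth.
\end{proposition}

It follows that a section of a line bundle on $\SU(E_0)$ is determined by its pullback to $\Gr$. In particular every function on $\SU(E_0)$ is constant.

Let $J^-$ be the Prym variety, that is, the identity component of $\ker\Nm$. It has dimension $d=g+n-1$. Let $\Theta$ be the restriction to $J^-$ of the principal polarization of the Jacobian $J_Y$. Let $T$ be the image of the determinant on $U(E_0)$, and let $\cD$ be the stack of $T$-torsors. The map $\det:\cU_r(N)\to\cD$ is smooth, and its fibre through $E$ is $\SU(E)$. The components in the next lemma were described by Zelaci \cite{Z1}.

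\begin{lemma}\label{components}
\begin{enumerate}
\item If $N$ is \'etale or orthogonal, $\cD$ is a $\mu_2$-gerbe over $\ker\Nm$. If $N$ is symplectic, $\cD=\Pic Y/\pi^*\Pic X$.
\item The map $L\mapsto\det(E_0\otimes L)$ is an isogeny from $J^-$ onto a component of the coarse space of $\cD$. Its degree is
\[
\delta_r(N)=\begin{cases} r^{2d}& N\text{ \'etale or orthogonal,}\\ (r/2)^{2d}\chi(\Theta)^2 & N\text{ symplectic.}\end{cases}
\]
\item If $N$ is orthogonal, $\cU_r(N)$ is connected. Otherwise it has two components, which are exchanged by any Hecke modification.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first two types, $T$ is the group of all units of norm one. Its torsors are line bundles with a trivialization of the norm, and the map in (2) is multiplication by $r$. The group $\ker\Nm$ is connected if $n>0$. If $n=0$ it has two components, and $\cO(y-\sigma y)$ lies outside $J^-$ \cite{Mum,BiL}.

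In the symplectic type, $T$ consists of the units $u$ of norm one which equal $1$ at the ramification points. Near such a point $u=(1+u)/\sigma(1+u)$. Hence $f\mapsto f/\sigma f$ identifies $T$ with $\pi_*\mathbb{G}_m/\mathbb{G}_m$. This gives (1), because $\pi^*$ is injective on $\Pic X$. For $u$ of norm one we have $u^r=u^{r/2}/\sigma(u^{r/2})$. So the map in (2) is multiplication by $r/2$ followed by $J^-\to J_Y/\pi^*J_X$. The latter is the polarization isogeny of $\Theta$, which has degree $\chi(\Theta)^2$ \cite[Ch.~12]{BiL}. The two components of $\cD$ are given by the parity of the degree, which a Hecke modification changes.

In all types, (2) and Hecke modifications show that $\det$ is surjective. Its fibres are connected, so (3) follows.
\end{proof}

\subsection{Fermion Condensation and the Fock Space}

From here until Section~\ref{SDsection}, fix vector spaces $V$ and $W$ of dimensions $r\ge2$ and $k\ge1$. Put $U=V\otimes W$ and $\g=\mathfrak{sl}(V)$. Let $\cF$ be the irreducible Clifford module of $U((t))\oplus U^*((t))dt$. It is generated by a vacuum $\Omega$, which is killed by $U[[t]]\oplus U^*[[t]]dt$.

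The even part of $\cF$ is the vacuum module of $\widehat{\mathfrak{so}}_{2rk}$ at level one. The odd part is the vector module, which is the fermion. Condensing the fermion amounts to using the whole superalgebra $\cF$ as the unit. The \textbf{dot} is the odd field
\[
\psi(q;z)=\sum_{j\in\mathbb{Z}} (qt^j)\,z^{-j-1}\qquad(q\in U),
\]
where $qt^j$ acts by Clifford multiplication.

The algebras $\widehat\g$ and $\widehat\gl(W)$ act on $\cF$ at levels $k$ and $r$, and they commute. For $x\in\g$ we have
\begin{equation}\label{primary}
[xt^j,\psi(v\otimes w;z)]=z^j\psi(xv\otimes w;z).
\end{equation}
The group $GL(W)((t))$ acts projectively on $\cF$ and commutes with $\widehat\g$.

Let $P_k$ be the set of dominant weights of $\g$ of level at most $k$. For $\lambda\in P_k$, let $H_\lambda$ be the integrable level $k$ module with top space $V_\lambda$. We write $\square$ for the weight of $V$, and $\lambda^*$ for the weight of $V_\lambda^*$. Put $M_\lambda=\Hom_{\widehat\g}(H_\lambda,\cF)$.

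\begin{proposition}[\cite{Fre,Has}]\label{frenkel}
We have $\cF=\bigoplus_{\lambda\in P_k}H_\lambda\otimes M_\lambda$. The part of $M_\lambda$ of charge $c$ is an irreducible $\widehat\gl(W)$-module if $c\equiv|\lambda|\pmod r$, and is zero otherwise.
\end{proposition}

The charge is the eigenvalue of the identity matrix in $\gl(W)$, and $\mathrm{diag}(t^{-1},1,\dots,1)$ raises it by $r$. So $M_\lambda$ is irreducible under $\widehat\gl(W)$ and $GL(W)((t))$ together.

The \textbf{ground states} are the vectors killed by the isotropic lattice
\[
I_0=U[[t]]\oplus tU^*[[t]]dt .
\]
They form the space $\bigwedge(t^{-1}U)\Omega\cong\bigwedge U$, on which $I_0^\perp/I_0=U\oplus U^*$ acts by wedging and contracting. They are killed by $t\g[[t]]$. Hence each copy of $V_\lambda$ in $\bigwedge U$ generates a copy of $H_\lambda$ in $\cF$.

\subsection{Young Diagrams in a Rectangle}

Skew Howe duality \cite{GW} gives
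\[
\textstyle\bigwedge U=\bigoplus_\mu V_\mu\otimes W_{\mu^t},
\]
where $\mu$ runs over the Young diagrams with at most $r$ rows and $k$ columns. Every weight in $P_k$ is represented by such a diagram with $\mu_r=0$. For any bases $v_i$ of $V$ and $w_j$ of $W$, the vector
\[
e_\mu=\textstyle\bigwedge_{(i,j)\in\mu}v_i\otimes w_j
\]
is a highest weight vector of the $\mu$ summand. Let $\bar\mu$ be the rotated complement of $\mu$ in the rectangle. Then $V_{\bar\mu}\cong V_\mu^*$ as $\g$-modules. Let $c_\mu\in V_\mu\otimes V_{\bar\mu}$ be a nonzero invariant.

\begin{lemma}\label{graphs}
For $\gamma\in GL(W)$, let $p_\gamma\in\bigwedge(U\oplus U)=\bigwedge U\otimes\bigwedge U$ be the top exterior power of the graph of $1\otimes\gamma$. The vectors $p_\gamma$ span $\bigoplus_\mu c_\mu\otimes W_{\mu^t}\otimes W_{\bar\mu^t}$.
\end{lemma}
\begin{proof}
The tensor $p_1$ is a signed sum of all monomials, each tensored with its complementary monomial. It is nondegenerate, and $GL(V)\times GL(W)$ acts on it by $\det U$. So $p_1=\sum_\mu c_\mu\otimes c'_\mu$, with each $c'_\mu\in W_{\mu^t}\otimes W_{\bar\mu^t}$ nondegenerate. We obtain $p_\gamma$ by letting $\gamma$ act on the last factor. The $W_{\bar\mu^t}$ are pairwise non-isomorphic irreducibles, so $GL(W)$ spans $\bigoplus_\mu\operatorname{End}(W_{\bar\mu^t})$.
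\end{proof}

\section{Twisted Conformal Blocks}

Fix $\epsilon=\pm1$ and a nondegenerate $\epsilon$-symmetric form on $V$, with isometry group $G$. Let $\sigma$ act on $\g$ by minus the adjoint. If $\epsilon=1$ and $k$ is odd, we only consider \'etale covers.

\begin{definition}
A \textbf{marked cover} $\X$ is a double cover $Y\to X$ of projective nodal curves, \'etale over the nodes of $X$ and with $Y$ smooth elsewhere, together with smooth unramified points $y_1,\dots,y_m\in Y$ and formal coordinates $t_i$ at them. We require that the images $x_i$ of the $y_i$ be distinct and meet every irreducible component of $X$. The curves may be disconnected. The cover is \textbf{split} if $Y=X\sqcup X$.
\end{definition}

Let $X^\circ$ be the complement of the $x_i$, and let $Y^\circ$ be its preimage. Put $\g(X^\circ)=(\g\otimes\cO(Y^\circ))^\sigma$. For $\vec\lambda\in P_k^m$, this Lie algebra acts on $H_{\vec\lambda}=\bigotimes_iH_{\lambda_i}$ by expansion at the $y_i$. The space of \textbf{twisted conformal blocks} is
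\[
Z(\X,\vec\lambda)=\big(H_{\vec\lambda}/\g(X^\circ)H_{\vec\lambda}\big)^* .
\]
For split covers these are the usual conformal blocks \cite{TUY}. The results of this section are known \cite{Dam,HK}. We recall the short proofs, following Beauville \cite{Bea}, so that they apply to exactly our covers.

\begin{lemma}\label{finite}
For a family of marked covers over a finitely generated $\C$-algebra $R$, the coinvariants of $H_{\vec\lambda}\otimes R$ form a finitely generated $R$-module, compatible with base change. Finite generation persists if we only use the elements of $\g(X^\circ)$ which vanish at finitely many given points.
\end{lemma}
\begin{proof}
Base change holds because $X^\circ$ is affine and the coinvariants are a cokernel. By Riemann-Roch there is a $j_0$ with the following property. For $j\ge j_0$, $x\in\g$ and any $i$, the Lie algebra has an element whose polar part is $xt_i^{-j}$ plus poles of order less than $j$. By induction on degree, the coinvariants are generated by the tensor product of graded complements to the subspaces $t^{-j_0}\g[t^{-1}]H_{\lambda_i}$. The quotient of $H_{\lambda_i}$ by this subspace is a cyclic module over $\g[t^{-1}]/t^{-j_0}\g[t^{-1}]$. That Lie algebra has a finite basis of elements acting locally nilpotently, so the quotient is finite dimensional by the PBW theorem.
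\end{proof}

\begin{lemma}\label{propagation}
Let $\X^+$ be obtained from $\X$ by marking further points $a_j$, and let $\mu_j$ be dominant weights. Let $\g(X^\circ)$ act on $V_{\mu_j}$ by evaluation at $a_j$. If all $\mu_j\in P_k$, restriction identifies $Z(\X^+,\vec\lambda,\vec\mu)$ with the $\g(X^\circ)$-invariant functionals on $H_{\vec\lambda}\otimes\bigotimes_jV_{\mu_j}$. Otherwise there are no nonzero invariant functionals.
\end{lemma}
\begin{proof}
Since $X^\circ$ is affine, the Lie algebra of $\X^+$ has arbitrary polar parts at the $a_j$. So an invariant functional $\xi$ extends uniquely to an invariant functional in which each $V_{\mu_j}$ is replaced by the induced level $k$ module $\mathbb{V}_{\mu_j}$.

Choose an isotropic vector $v_0\neq0$, and let $f\in\g$ be the map $v\mapsto(v,v_0)v_0$. This is an eigenvector of $\sigma$, and we may take it to be the lowest root vector. Fix $j$. Choose $z\in\cO(Y^\circ)$ with a simple zero at $a_j$, in the eigenspace for which $fz\in\g(X^\circ)$. Then $fz$ acts locally nilpotently on every tensor factor. Use $z$ as the coordinate at $a_j$.

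Let $w\in\mathbb{V}_{\mu_j}$ be the singular vector generating the maximal submodule if $\mu_j\in P_k$, and the highest weight vector otherwise. In both cases $w$ is a highest weight vector of negative weight for the $\mathfrak{sl}_2$ with raising operator $fz$. Hence $w\in(fz)^l\mathbb{V}_{\mu_j}$ for every $l$. Moving $(fz)^l$ to the other factors gives $\xi(-\otimes w)=0$. By invariance, $\xi$ vanishes on the submodule generated by $w$. This proves both claims.
\end{proof}

Suppose that $\X_0$ is a marked cover for which $X_0$ has one node. Its \textbf{normalization} $\X'$ is the normalized cover $Y'\to X'$ with two further marked points $a,b$, namely the two branches of one of the nodes of $Y_0$.

\begin{corollary}\label{factorization}
$Z(\X_0,\vec\lambda)$ is spanned by the functionals $\xi(-\otimes c_\mu)$, where $\mu\in P_k$ and $\xi\in Z(\X',\vec\lambda,\mu,\mu^*)$.
\end{corollary}
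\begin{proof}
Consider the Lie algebra of $Y'\to X'$ with only the original points removed. Evaluation at $a,b$ maps it onto $\g\oplus\g$, and $\g(X_0^\circ)$ is the preimage of the diagonal. By Lemma~\ref{finite}, the coinvariants of $H_{\vec\lambda}$ under the kernel form a finite dimensional $\g\oplus\g$-module $C$. A functional on $C$ invariant under the diagonal is a sum of functionals $\xi(-\otimes c_\mu)$, with $\xi$ a $\g\oplus\g$-invariant functional on $C\otimes V_\mu\otimes V_\mu^*$. Now apply Lemma~\ref{propagation}.
\end{proof}

\section{The Fermionic Blocks}

A \textbf{framed bundle} on $\X$ is an $\omega_Y^\epsilon$-valued Hermitian bundle $F$ of rank $k$, with isomorphisms $\widehat F_{y_i}\cong W[[t_i]]$. It is the same to give $F$ on $Y^\circ$, together with isomorphisms to $W((t_i))$ on the punctured discs at the $y_i$. So the groups $GL(W)((t_i))$ act on framed bundles. This action includes the Hecke modifications at the $y_i$.

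The Hermitian form identifies the sections of $V\otimes F$ on the punctured disc at $\sigma y_i$ with $U^*((t_i))dt_i$. Apply subsection~\ref{clifford} to $Q=\pi_*(V\otimes F)$. We get a nonzero functional
\[
\varphi_F:\cF^{\otimes m}\to\C,
\]
unique up to scale, which is killed by $A_F=H^0(Y^\circ,V\otimes F)$. If we mark and frame one more point, Lemma~\ref{line} shows that the new functional $\varphi^+_F$ can be scaled so that
\begin{equation}\label{vacuum}
\varphi_F^+(-\otimes\Omega)=\varphi_F .
\end{equation}

\begin{lemma}\label{invariant}
The functional $\varphi_F$ is killed by $\g(X^\circ)$.
\end{lemma}
\begin{proof}
This Lie algebra normalizes $A_F$, so it acts on $\varphi_F$ through a linear form. The group $G$ acts on $\cF^{\otimes m}$ and also normalizes $A_F$, so this linear form is $G$-invariant. Since $V$ is an irreducible $G$-module, $\g$ has no trivial summand, and hence neither does $\g(X^\circ)$. So the linear form is zero.
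\end{proof}

\begin{definition}\label{fermionic}
Let $S_F(\X,\vec\lambda)\subset Z(\X,\vec\lambda)$ be the space of functionals $\varphi_F\circ u$, for $u\in\bigotimes_iM_{\lambda_i}$. The space of \textbf{fermionic blocks} is $S(\X,\vec\lambda)=\sum_FS_F(\X,\vec\lambda)$. We call $(\X,\vec\lambda)$ \textbf{full} if $S(\X,\vec\lambda)=Z(\X,\vec\lambda)$.
\end{definition}

\begin{remark}\label{sheets}
Both $S$ and $Z$ take disjoint unions to tensor products. Replacing $y_i$ by $\sigma y_i$ does not change the Clifford algebra at $x_i$, and it changes the action of $\widehat\g$ by the automorphism $\sigma$ of $\g$. So its only effect on $S$ and $Z$ is to relabel $\lambda_i$ as $\lambda_i^*$.
\end{remark}

\subsection{Independence of Choices}

The definition of $S$ lets both $F$ and $u$ vary. On a smooth cover, it is enough to vary either one.

\begin{lemma}\label{oneU}
Let $\X$ be smooth, and fix nonzero $u_i^0\in M_{\lambda_i}$. Then $S(\X,\vec\lambda)$ is spanned by the blocks $\varphi_F\circ(u_1^0\otimes\dots\otimes u_m^0)$ as $F$ varies.
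\end{lemma}
\begin{proof}
Call their span $S^0$. Let $M^0\subset\bigotimes_iM_{\lambda_i}$ be the space of those $u$ for which $\varphi_F\circ u\in S^0$ for all $F$. For $\gamma\in GL(W)((t_i))$ we have $\varphi_{\gamma F}=\varphi_F\circ\gamma^{-1}$ up to scale. So $M^0$ is stable under these groups.

Let $u\in M^0$ and $b\in\gl(W)((t_i))$. Changing the framing of $F$ by $1-sb$ gives a framed bundle over $\C[s]/(s^2)$. The stack of Hermitian bundles is smooth and framings lift, so this extends to a family $F_s$ over a smooth curve. The blocks $\varphi_{F_s}\circ u$ lie in the finite dimensional space $S^0$, and therefore so does their derivative at $s=0$. This derivative is $\varphi_F\circ bu$ plus a multiple of $\varphi_F\circ u$. Hence $bu\in M^0$.

By Proposition~\ref{frenkel}, applied to one factor at a time, $M^0$ is everything.
\end{proof}

Combining this with \eqref{vacuum} and Lemma~\ref{propagation} gives the following.

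\begin{corollary}\label{addVacuum}
On a smooth cover, adding or removing a marked point of weight $0$ does not affect fullness.
\end{corollary}

\begin{proposition}\label{flat}
Let $X$ be smooth and connected. Then $S_F(\X,\vec\lambda)=S(\X,\vec\lambda)$ for every $F$. The dimensions of $S(\X,\vec\lambda)$ and $Z(\X,\vec\lambda)$ are locally constant in families of such marked covers over a smooth base.
\end{proposition}
\begin{proof}
Consider such a family over a smooth algebra $R$, together with a family of framed bundles $F$. After shrinking the base, we may choose a generator $\varphi$ of the line bundle of functionals $\varphi_F$. Let $\theta$ be a derivation of $R$.

Since $Y^\circ$ is smooth and affine over $R$, we can lift $\theta$ to a $\sigma$-invariant derivation $\tilde\theta$ of $\cO(Y^\circ)$. Lift it further to an operator $D$ on $H^0(Y^\circ,F)$ with $D(fs)=\tilde\theta(f)s+fDs$. The expression
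\[
h(Ds,s')+h(s,Ds')-\mathrm{Lie}_{\tilde\theta}\,h(s,s')
\]
equals $h(\beta s,s')$ for a self-adjoint endomorphism $\beta$. Replacing $D$ by $D-\beta/2$ makes it zero. In the framing at $y_i$ we have
\[
D=\theta+a_i\partial_{t_i}+b_i,\qquad a_i\in R((t_i)),\quad b_i\in\gl(W)\otimes R((t_i)).
\]

Let $T_i$ be a normally ordered operator on $\cF\otimes R$ which implements $a_i\partial_{t_i}+b_i$, and put $\nabla=\theta+\sum_iT_i$. Then $[\nabla,q]=Dq$ for $q\in A_F$. So $\nabla$ acts on the line of coinvariants, and
\begin{equation}\label{nabla}
\theta\circ\varphi-\varphi\circ\nabla=c\varphi\qquad\text{for some }c\in R.
\end{equation}

We have $[T_i,xf]=x\,a_i\partial_{t_i}f$ for $x\in\g$ and $f\in R((t_i))$. Indeed this holds up to a scalar, and the scalar is an $SL(V)$-invariant linear function of $x$. The Sugawara operator $T_i'$ of $\widehat\g$ attached to $a_i\partial_{t_i}$ satisfies the same relation. Hence $T_i''=T_i-T_i'$ commutes with $\widehat\g$, and acts only on the multiplicity spaces $M_\lambda\otimes R$.

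The operator $\nabla'=\theta+\sum_iT_i'$ normalizes $\g(X^\circ)$. So it acts on the module $C$ of coinvariants of $H_{\vec\lambda}\otimes R$, and on the dual module $C^*$. By \eqref{nabla},
\[
\nabla'(\varphi\circ u)=c\,\varphi\circ u+\sum_i\varphi\circ T_i''u .
\]
Thus $\nabla'$ preserves the submodule $C'\subset C^*$ spanned by the $\varphi\circ u$.

A finitely generated $R$-module to which every derivation lifts is locally free, since its Fitting ideals are stable under derivations. We apply this to $C$ and to $C^*/C'$. It shows that the spaces $Z$ form a vector bundle, and that the spaces $S_F$ form a subbundle.

If the marked cover is constant and only $F$ varies, we may take all $a_i=0$. Then $\nabla'=\theta$, so $S_F$ is a constant subspace. Also, $S_F$ is unchanged by the groups $GL(W)((t_i))$. Any two framed bundles are related by these two operations. This is Lemma~\ref{components} if $Y$ is connected. If the cover is split, it is the connectedness of the stack of vector bundles of given rank and degree. So $S_F=S$.

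Finally, a framed bundle on one fibre of a family extends to an \'etale neighborhood in the base. Hence $\dim S$ is locally constant.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{gluing}
Let $\X_0$ be a marked cover for which $X_0$ has one node, and let $\X'$ be its normalization. Suppose that $(\X',\vec\lambda,\mu,\mu^*)$ is full for all $\mu\in P_k$. Then $(\X_0,\vec\lambda)$ is full, and so is the general fibre of any smoothing of $\X_0$ over a smooth curve.
\end{proposition}
\begin{proof}
Represent $\mu$ by a diagram in the rectangle. Apply Lemma~\ref{oneU} to $\X'$, choosing at $a$ and $b$ embeddings which come from the ground state summands of $\mu$ and $\bar\mu$. By Corollary~\ref{factorization} and Lemma~\ref{graphs}, $Z(\X_0,\vec\lambda)$ lies in the span of the functionals
\[
\varphi_{F'}(-\otimes p_\gamma)\circ u,
\]
where $F'$ is a framed bundle on $\X'$, $\gamma\in GL(W)$ and $u\in\bigotimes_iM_{\lambda_i}$.

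The bundle $F'(a+b)$ has a perfect form with values in $\omega_{Y'}^\epsilon(a+b+\sigma a+\sigma b)$. The framings identify its fibres at $a$ and $b$ with $W$. Glue these fibres by $\gamma$. There is then a unique gluing of the fibres at $\sigma a$ and $\sigma b$ for which the form descends to $\omega^\epsilon_{Y_0}$. This gives a framed bundle $F_0$ on $\X_0$ with $A_{F_0}\subset A_{F'}$.

The components at $a$ and $b$ of an element of $A_{F_0}$ lie in $I_0^\perp$. Modulo $I_0$, they lie in the sum of the graph of $1\otimes\gamma$ and its annihilator. So they kill $p_\gamma$. It follows that $\varphi_{F'}(-\otimes p_\gamma)$ is killed by $A_{F_0}$, and is a multiple of $\varphi_{F_0}$. Hence $(\X_0,\vec\lambda)$ is full.

Now choose a basis $\varphi_{F_j}\circ u_j$ of $Z(\X_0,\vec\lambda)$, where $1\le j\le l$. After an \'etale base change, the $F_j$ extend over the base $\operatorname{Spec}R$ of the smoothing. By Lemma~\ref{line} so do the $\varphi_{F_j}$. They define a map from the module of coinvariants to $R^l$ which is bijective on the special fibre. By Lemma~\ref{finite} and Nakayama's lemma it is bijective nearby.
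\end{proof}

Smoothings always exist. One smooths $X_0$, and then extends the branch divisor and the square root of its line bundle.

\section{Connecting the Fermionic Blocks and the Conformal Blocks}

This section proves Theorem~\ref{full}, which says that every smooth marked cover is full. We begin with the split cover of $\PP^1$, marked on one sheet. A framed bundle is then just a vector bundle on that sheet with formal trivializations. By Proposition~\ref{flat} the positions of the points do not matter, so we only record the weights.

\subsection{A Sphere with One Dot}

\begin{lemma}\label{dot}
The triple $(\lambda,\square,\nu)$ is full for all $\lambda,\nu\in P_k$.
\end{lemma}
\begin{proof}
Represent $\lambda$ by a diagram with $\lambda_r=0$. On $\PP^1$, restriction embeds $Z$ in the space of $\g$-invariant functionals on $V_\lambda\otimes V\otimes V_\nu$. So we may assume that $\nu^*$ is represented by a diagram $\kappa$ obtained from $\lambda$ by adding a box $(i,j)$. Then $\dim Z\le1$, and it suffices to show $S\neq0$. The diagram $\kappa$ fits in the rectangle: if $i>1$ then $\kappa_1=\lambda_1$, and if $i=1$ then $\kappa_1$ is the level of $\nu$.

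Take $F$ with $F(y_1+y_2+y_3)=W\otimes\cO(1)$, and apply Lemma~\ref{line} with $I_0$ at each point. The hypothesis holds because $\cO(-2)$ and $\cO(-3)$ have no sections. For suitably scaled framings, the resulting Lagrangian is the sum of the kernel of the addition map $U^3\to U$ and its annihilator. So on ground states $\varphi_F$ is the functional
\[
\alpha_1\otimes\alpha_2\otimes\alpha_3\longmapsto\text{the top degree part of }\alpha_1\wedge\alpha_2\wedge\alpha_3 .
\]
Take $\alpha_1=e_\lambda$ and $\alpha_2=v_i\otimes w_j$. Let $\alpha_3$ be the monomial on the boxes outside $\kappa$, which lies in the $\bar\kappa$ summand. The value is nonzero.
\end{proof}

\subsection{Sliding the Dot}

For $\lambda,\nu\in P_k$, write $\lambda\to\nu$ if $V_\nu\subset V\otimes V_\lambda$. The factorization and fusion rules in genus zero \cite{TUY,Bea} give
\begin{equation}\label{pieri}
\dim Z(\lambda,\vec\mu,\square)=\sum_{\lambda\to\nu}\dim Z(\nu,\vec\mu).
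\end{equation}

\begin{lemma}\label{slide}
If $(\lambda,\vec\mu,\square)$ is full, then $(\nu,\vec\mu)$ is full whenever $\lambda\to\nu$.
\end{lemma}
\begin{proof}
Since $S\subset Z$, it suffices by \eqref{pieri} to prove that
\begin{equation}\label{bound}
\dim S(\lambda,\vec\mu,\square)\le\sum_{\lambda\to\nu}\dim S(\nu,\vec\mu).
\end{equation}
Place $\lambda,\vec\mu$ at $x_1,\dots,x_m$, with complement $X^\circ$, and place $\square$ at a point $x\in X^\circ$.

We first describe the blocks as functions of $x$. For $\alpha\in\cF^{\otimes m}$, the functional $q\mapsto\varphi_F(q\alpha)$ on $\bigoplus_iU((t_i))$ kills a lattice and kills $H^0(X^\circ,V\otimes F)$. By Serre duality it equals $q\mapsto\sum_i\Res\langle\eta_\alpha,q\rangle$ for a unique
\[
\eta_\alpha\in H^0(X^\circ,(V\otimes F)^*\otimes\omega_X).
\]
Choose a section of $V\otimes F$ on $X^\circ\setminus x$ with polar part $(v\otimes w)t^{-1}$ at $x$. It kills $\varphi_F^+$. By \eqref{vacuum} and the residue theorem, for homogeneous $\alpha$,
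\[
\varphi^+_F\big(\alpha\otimes(v\otimes w)t^{-1}\Omega\big)=\pm\frac{\langle\eta_\alpha,v\otimes w\rangle}{dt}(x).
\]
By Lemmas~\ref{propagation} and \ref{oneU}, we can therefore identify $S(\lambda,\vec\mu,\square)$ with the span of the values at $x$ of the functionals
\begin{equation}\label{correlator}
\zeta\otimes v\longmapsto\langle\eta_{u\zeta},v\otimes w\rangle\qquad(\zeta\in H_{\lambda}\otimes H_{\vec\mu},\ v\in V).
\end{equation}
Here $F$ is a framed bundle, $u=u_1\otimes\dots\otimes u_m$ is homogeneous, and $w\in H^0(X^\circ,F)$.

Suppose that some of these functionals are linearly independent at $x$. Then a minor of their matrix of values is nonzero at $x$, and so its Laurent expansion at $x_1$ is nonzero. Writing $z$ for the coordinate at $x_1$, their expansions are thus independent over $\C((z))$. By the definition of $\eta$, the expansion of \eqref{correlator} is a $\C((z))$-linear combination of functionals
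\begin{equation}\label{expansion}
\zeta\otimes v\longmapsto\varphi_F\big(\psi(v\otimes w;z)\,u\zeta\big),\qquad w\in W,
\end{equation}
with $\psi$ acting on the first factor.

Consider fields $\Phi(v;z):H_\lambda\to H_\nu((z))$ which are linear in $v$ and satisfy the commutation rule \eqref{primary}. By that rule, such a field is determined by its component between the top spaces, which lies in $\Hom_\g(V\otimes V_\lambda,V_\nu)\otimes\C((z))$. So these fields form a $\C((z))$-vector space of dimension at most one, which is zero unless $\lambda\to\nu$. Fix a generator $\Phi_\nu$. Proposition~\ref{frenkel} now gives
\[
\psi(v\otimes w;z)(\zeta_1\otimes u_1)=\sum_{\lambda\to\nu}\Phi_\nu(v;z)\zeta_1\otimes u'_\nu(z)\qquad(\zeta_1\in H_\lambda),
\]
for some $u'_\nu(z)\in M_\nu((z))$ depending only on $w$ and $u_1$. Hence \eqref{expansion} equals $\sum_\nu\xi_\nu\circ\Phi_\nu$, where
\[
\xi_\nu=\varphi_F\circ(u'_\nu(z)\otimes u_2\otimes\dots\otimes u_m)\in S(\nu,\vec\mu)\otimes\C((z)).
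\]
The $\Phi_\nu$ do not depend on $F$, $u$ or $w$, so \eqref{bound} follows.
\end{proof}

\begin{corollary}\label{sphere}
The split cover of $\PP^1$ is full for all weights.
\end{corollary}
\begin{proof}
By Lemma~\ref{dot}, Proposition~\ref{gluing} and induction, every tuple $(\lambda,\square,\dots,\square,\nu)$ of length at least three is full. In particular this holds for $(\square,\dots,\square)$.

Every weight in $P_k$ is the end of a chain $\square\to\cdots\to\lambda$ in $P_k$. The chain can be made as long as we like, by first adding full columns. Choose such a chain for each of the given weights, and apply Lemma~\ref{slide} once for each arrow. Marked points on the other sheet are covered by Remark~\ref{sheets}.
\end{proof}

\subsection{A Sphere with Two Branch Points}

The \textbf{cap} is the cover with $Y=\PP^1$, coordinate $s$, involution $s\mapsto-s$, and one marked point $y$ at $s=1$.

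\begin{lemma}\label{cap}
The cap is full for every $\lambda\in P_k$.
\end{lemma}
\begin{proof}
Let $\g=\g^+\oplus\g^-$ be the eigenspace decomposition for $\sigma$, so that $\g^+=\operatorname{Lie}G$. Then $\pi_*(\g\otimes\cO_Y)^\sigma=\g^+\otimes\cO\oplus\g^-\otimes\cO(-1)$ has no $H^1$. So $\g(X^\circ)$ has arbitrary polar parts at $y$, and restriction embeds $Z$ in the space of $\g^+$-invariant functionals on $V_\lambda$.

Take $\lambda_r=0$. By the Cartan-Helgason theorem \cite[Ch.~12]{GW}, this space has dimension at most one. It is zero unless all rows of $\lambda$ are even (for $\epsilon=1$), or all columns of $\lambda$ are even (for $\epsilon=-1$). It suffices to show that $S\ne0$ for these $\lambda$.

Give $W$ a nondegenerate $(-\epsilon)$-symmetric form. This is where we need $k$ to be even when $\epsilon=1$. The product form $B$ on $U$ is then symplectic. The differential $ds/(1-s^2)$ generates $\omega_Y(y+\sigma y)$, and $\sigma$ negates it. So we can define $F$ by $F(y)=W\otimes\cO_Y$, with the form of $W$ multiplied by this differential.

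Apply Lemma~\ref{line} with $I=I_0$. We have $A_F\cap I_0=H^0(U\otimes\cO(-2))=0$. The Lagrangian $A_F\cap I_0^\perp$ consists of the constant sections. It is the graph in $U\oplus U^*$ of a nonzero multiple of $B$. The condition that this graph kills $\varphi_F$ is the expansion of a Pfaffian along its first row. Hence, after scaling, there is a constant $c\ne0$ such that on ground states
\[
\varphi_F(q_1\wedge\dots\wedge q_{2l})=c^l\operatorname{Pf}\big(B(q_i,q_j)\big).
\]

Suppose $\epsilon=-1$ and the columns of $\lambda$ are even. Choose the $w_j$ orthonormal, and choose the $(v_{2i-1},v_{2i})$ to be mutually orthogonal hyperbolic pairs. The span of the $v_i\otimes w_j$ with $(i,j)\in\lambda$ is then an orthogonal sum of symplectic planes. So $\varphi_F(e_\lambda)\neq0$. If $\epsilon=1$ and the rows are even, exchange the roles of $V$ and $W$.
\end{proof}

\subsection{Arbitrary Covers}

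\begin{proof}[Proof of Theorem~\ref{full}]
We may assume that $X$ is connected. It is classical that the connected double covers with given $g$ and $n$ form an irreducible family. The same is true of split covers of given genus. By Proposition~\ref{flat} and Remark~\ref{sheets}, it is enough to find one full cover of each kind for each $\vec\lambda$. We build these using Proposition~\ref{gluing}.

For split covers we induct on $g$, starting from Corollary~\ref{sphere}, and glue two points $a,b$ on the same sheet. If we instead take $a,b$ on different sheets of a split cover of genus $g-1$, the smoothing is a connected \'etale cover over a curve of genus $g$.

For ramified covers we induct on $n$, starting from the split cover of genus $g$. At each step we glue on a cap which carries an extra marked point of weight $0$. This cap is full by Lemma~\ref{cap} and Corollary~\ref{addVacuum}. The smoothing is connected and has two more branch points. Corollary~\ref{addVacuum} then removes the extra point.
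\end{proof}

\section{Strange Duality}\label{SDsection}

We return to the setting of the introduction, so $Y$ is smooth and connected and $r,k\ge1$. This setting is symmetric under the exchange of $(r,N)$ and $(k,N')$.

\subsection{Defining the Map}

For $F\in\cU_k(N')$, let $\cL_F$ be the restriction of $\cP$ to $\SU(E_0)\times\{F\}$. Let $\cM$ be its restriction to $\{E_0\}\times\cU_k(N')$. Fix $F_0\in\cU_k(N')$ and put $\cL=\cL_{F_0}$.

\begin{lemma}\label{seesaw}
On $\SU(E_0)\times\cU_k(N')$ we have $\cP\cong\cL\boxtimes\cM$.
\end{lemma}
\begin{proof}
Deligne \cite{Del} gives a functorial isomorphism between $\det R\Gamma\big((E-E_0)\otimes(F-F_0)\big)$ and the Deligne pairing of $\det E\otimes\det E_0^*$ with $\det F\otimes\det F_0^*$. The first of these two line bundles is trivialized over $\SU(E_0)$. So by (P1), the square of $\cP\otimes(\cL\boxtimes\cM)^{-1}$ is trivial, and this line bundle comes from a $\mu_2$-torsor.

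By Proposition~\ref{heinloth} and the Kummer sequence, $H^1(\SU(E_0),\mu_2)=0$. By the K\"unneth formula, our line bundle is pulled back from $\cU_k(N')$. Its restriction to $\{E_0\}\times\cU_k(N')$ is trivial, so it is trivial.
\end{proof}

The section $\pf$ now defines the map $SD$, whose image is the span of the $\pf_F$. The isomorphisms $\cL_F\cong\cL$ are unique up to scale.

\subsection{Surjectivity}

\begin{proof}[Proof of Theorem~\ref{span}]
If $r=1$, then $\SU(E_0)$ is a point, and we need an $F$ with $h^0(E_0\otimes F)=0$. Suppose that $E_0\otimes F$ has a nonzero section. Modify $F$ by a sublattice which does not contain that section. This cannot increase $h^0$, and by (P2) it changes the parity. Repeating this gives the required $F$.

Now let $r\ge2$. By \eqref{normalize} we may take $N=\cO_Y^\epsilon$. We may replace $E_0$ by any point of $\SU(E_0)$. We may also replace $(E,F)$ by $(E\otimes L,F\otimes L^*)$ for $L\in J^-$. So by Lemma~\ref{components}, we may assume that $E_0$ is either $V\otimes\cO_Y$ or its Hecke modification with lattice $V[[t]]+\C v_1t^{-1}$ at an unramified point $y$. Let $\X$ be the cover marked at $y$.

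The affine Grassmannian $\Gr$ is the space of lattices $\Lambda\subset V((t))$ with the same volume as the lattice of $E_0$. It maps to $\SU(E_0)$ by $\Lambda\mapsto E_\Lambda$, where $E_\Lambda$ is $V\otimes\cO$ on $Y^\circ$ and has lattice $\Lambda$ at $y$. Let $\ell_\Lambda\subset\cF$ be the line killed by $\Lambda\otimes W$ and its annihilator. These lines form a line bundle $\ell$ on $\Gr$. They span a submodule $u^0(H_\lambda)\subset\cF$, where $\lambda=0$ in the first case and $\lambda=(k)$ in the second. The Borel-Weil theorem of Kumar and Mathieu (see \cite{BL}) gives $H^0(\Gr,\ell^{-1})=H_\lambda^*$.

Choose a framing of $F$. By the definition of $\cP$, the pullback of $\cL_F$ to $\Gr$ is $\ell^{-1}\otimes(\cF/A_F\cF)$. So Proposition~\ref{heinloth} gives an injection
\[
H^0(\SU(E_0),\cL)\cong H^0(\SU(E_0),\cL_F)\hookrightarrow H_\lambda^*,
\]
which sends $\pf_F$ to $\varphi_F\circ u^0$. Up to scale, the injection does not depend on $F$, since functions on $\Gr$ are constant.

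Let $x\in\g(X^\circ)$. Over $\C[s]/(s^2)$, the element $1+sx$ is an isomorphism $E_\Lambda\cong E_{(1+sx)\Lambda}$. The induced map on Pfaffian lines is given by the action of $1+sx$ on $\cF$. By Lemma~\ref{invariant}, this action is trivial on $\cF/A_F\cF$. So every functional which comes from $\SU(E_0)$ is killed by $x$, and the image of the injection lies in $Z(\X,\lambda)$.

By Theorem~\ref{full} and Lemma~\ref{oneU}, the blocks $\varphi_F\circ u^0$ span $Z(\X,\lambda)$. Hence the $\pf_F$ span $H^0(\SU(E_0),\cL)$.
\end{proof}

We need to know which sections come from which component of $\cU_k(N')$. Suppose that $N$ is \'etale or orthogonal. A point of $\SU(E_0)$ is then a bundle $E$ with an isometry $\det E\cong\det E_0$. Let $\tau$ be the involution which negates this isometry. Since $\cL_{F_0}$ is pulled back from $\cU_r(N)$, it has a natural $\tau$-linearization. Let
\[
H^+(E_0,F_0)\subset H^0(\SU(E_0),\cL_{F_0})
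\]
be the subspace of invariants. If $N$ is symplectic, let $H^+(E_0,F_0)$ be the whole space. Write $h^+(E_0,F_0)$ for its dimension.

\begin{lemma}\label{signs}
The sections $\pf_F$ with $F$ in the component of $F_0$ span $H^+(E_0,F_0)$. If $\cU_k(N')$ has a second component, the corresponding sections span the $(-1)$-eigenspace of $\tau$.
\end{lemma}
\begin{proof}
If $N$ is symplectic, then $\cU_k(N')$ is connected and this is Theorem~\ref{span}. Otherwise $\cU_k(N')$ has two components. Each $F$ gives a linearization of $\cL\cong\cL_F$ for which $\pf_F$ is invariant. Any two linearizations differ by a sign.

To compute the sign, choose $N$-valued Hermitian line bundles $L_i$ such that $E=L_1\oplus\dots\oplus L_r$ lies in $\SU(E_0)$. The reflection in $L_1$ is an isomorphism $E\cong\tau E$. By (P3), its composite with the linearization given by $F$ acts on the fibre of $\cL$ at $E$ by $(-1)^{h^0(L_1\otimes F)}$. By (P2) and Lemma~\ref{components}, this sign is constant on each component of $\cU_k(N')$, and it differs between the two components.

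So the two components give sections in the two eigenspaces of $\tau$. By Theorem~\ref{span} they span these eigenspaces.
\end{proof}

\subsection{Injectivity}

Put $\chi=(rk/2)^d\chi(\Theta)$. When $n=0$ we have $\chi(\Theta)=2^d$, since $\Theta$ is twice a principal polarization. When $n>0$, exactly one of $N$ and $N'$ is symplectic. In both cases Lemma~\ref{components} gives
\begin{equation}\label{degrees}
\delta_r(N)\,\delta_k(N')=\chi^2 .
\end{equation}

\begin{lemma}\label{count}
Let $\cU'$ be the component of $F_0$ in $\cU_k(N')$. Then
\[
h^0(\cU',\cM)=\frac{\chi}{\delta_k(N')}\,h^+(F_0,E_0).
\]
\end{lemma}
\begin{proof}
The norm of a Poincar\'e bundle on $J^-\times Y$, normalized at a point of $Y$, is pulled back from $\Pic^0(J^-)$. That group is divisible. So after a twist we get a universal family $L$ of $\cO_Y$-valued Hermitian line bundles on $J^-$.

Let $\det:\cU'\to\cD'$ be the determinant map onto a component of the stack in Lemma~\ref{components}, and put $\mathcal{V}=\det_*\cM$. The map $\rho:J^-\to\cD'$ given by $L\mapsto\det(F_0\otimes L)$ is finite \'etale. The base change of $\cU'$ along $\rho$ is $\SU(F_0)\times J^-$, which maps to $\cU'$ by $(F,L)\mapsto F\otimes L$.

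Apply Lemma~\ref{seesaw} to $\SU(F_0)\times\cU_r(N)$, and pull back along $L\mapsto E_0\otimes L$. We find that $\cM$ pulls back to $\cL'\boxtimes\Xi$, where $\cL'$ is the restriction of $\cM$ to $\SU(F_0)$. By (P1), $\Xi^2$ is the inverse determinant of cohomology of $E_0\otimes F_0\otimes L$, whose numerical class is $rk\,\Theta$. So $\Xi$ is ample and $\chi(\Xi)=\chi$. By base change,
\[
\rho^*\mathcal{V}\cong H^0(\SU(F_0),\cL')\otimes\Xi .
\]

If $\cD'$ is a gerbe, its group $\mu_2$ acts on $\mathcal{V}$. On the fibre at $\det F_0$ it acts by $\tau$, with the linearization given by $E_0$. All global sections lie in the invariant summand $\mathcal{V}^+$, which descends to the coarse space of $\cD'$. If $\cD'$ is not a gerbe, put $\mathcal{V}^+=\mathcal{V}$.

In both cases $\mathcal{V}^+$ is a vector bundle on an abelian variety. Its pullback under an isogeny of degree $\delta_k(N')$ is a sum of $h^+(F_0,E_0)$ copies of $\Xi$. So it has no higher cohomology, and its Euler characteristic is the stated number.
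\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{signs}, $SD$ maps $H^0(\cU',\cM)^*$ onto $H^+(E_0,F_0)$. So Lemma~\ref{count} gives
\[
h^+(E_0,F_0)\le h^0(\cU',\cM)=\frac{\chi}{\delta_k(N')}\,h^+(F_0,E_0).
\]
Exchanging the roles of $E_0$ and $F_0$ gives
\[
h^+(F_0,E_0)\le\frac{\chi}{\delta_r(N)}\,h^+(E_0,F_0).
\]
By \eqref{degrees}, these together force $h^0(\cU',\cM)=h^+(E_0,F_0)$. Hence $SD$ maps $H^0(\cU',\cM)^*$ isomorphically onto $H^+(E_0,F_0)$.

This holds for each component $\cU'$. By Lemma~\ref{signs}, $H^0(\SU(E_0),\cL)$ is the direct sum of the images.
\end{proof}

\begin{remark}\label{semistable}
Theorem~\ref{main} shows that $\cM$ has no sections on a component over which $\pf$ vanishes identically, so such a component may be omitted. For $n=0$ and $g\ge2$ we may also restrict to semistable bundles. Indeed, an unstable Harder-Narasimhan stratum has codimension $h^1(X,\mathcal{N})$, where $\mathcal{N}$ is the quotient of the adjoint bundle by the canonical parabolic subalgebra. This quotient is nonzero and has negative slopes, so $h^1(X,\mathcal{N})\ge g\ge2$. The stacks are smooth, so removing these strata does not change the spaces of sections.
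\end{remark}

\begin{example}
Let $n>0$ and $N=\cO_Y^-$, and let $E_0$ be trivial of rank $2$. Then $\sigma$ acts trivially on $\g$, and $\SU(E_0)$ is the stack of $SL_2$-bundles on $X$. So the usual level $k$ Verlinde space of $SL_2$ on $X$ is dual to $H^0(\cU_k(N'),\cM)$, for every ramified double cover of $X$.

For $k=2$ this gives a numerical check. Let $E_1$ lie in the other component of $\cU_2(N)$. The level two Verlinde numbers in even and odd degree are $h^+(E_0,F_0)=2^{g-1}(2^g+1)$ and $h^+(E_1,F_0)=2^{g-1}(2^g-1)$. Since $\chi(\Theta)=2^g$, we have $\delta_2(N')/\chi=2^{n-1}$. The equalities in the last proof then give
\[
h^0(\SU(F_0),\cL')=h^+(F_0,E_0)+h^+(F_0,E_1)=2^{2g+n-1}.
\]
Here $SU(F_0)$ is a form of $SL_2$ with Iwahori structure at the branch points. The answer agrees with the level two Verlinde number of $\mathfrak{sl}_2$ in genus $g$ with $2n$ points of weight $\square$.
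\end{example}

\end{document}
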